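\documentclass[prb,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\smean}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vspace{0.15cm}\noindent{\bf\boldmath #1.--}}

\begin{document}

\title{Exact asymptotics of the AAS harmonics of a connected metallic ring\\ with decoherence due to electron-electron interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Al'tshuler-Aronov-Spivak (AAS) harmonics of a symmetric diffusive ring connected to reservoirs, when coherence is limited by electron-electron interaction. For a perimeter much larger than the Nyquist length we obtain the asymptotics of every harmonic, numerical prefactor included, as one formula valid uniformly from short to long leads. The proof expresses the cooperon through a survival probability and retains the trajectories that enter the leads. The result gives the crossover function and decides between the two published temperature dependences of the prefactor. It also shows that the published dependence on the order of the harmonic misses an exponential factor.
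\end{abstract}

\maketitle

Weak localization changes the average conductance of a disordered metal through the interference of time reversed diffusive loops. In a ring threaded by a flux, the loops that wind $n$ times produce the $n$-th harmonic $\smean{\Delta g_n}$ of the AAS oscillations~\cite{AAS}. The decay of these harmonics with temperature measures decoherence. At low temperature its main source is the Nyquist noise of the other electrons~\cite{AAK}, whose strength is set by the length $L_N\propto T^{-1/3}$.

For a ring of perimeter $L\gg L_N$, Ludwig and Mirlin (LM)~\cite{LM} found by an instanton method the decay $\exp[-nS_\gamma(L/L_N)^{3/2}]$, where $S_\gamma$ depends on the leads. They estimated a prefactor $L_N^{9/4}$. Texier and Montambaux~\cite{TMb} solved the isolated ring exactly. Texier~\cite{T07} then proposed the prefactors $L_N$ for long leads and $L_N^{7/4}/\sqrt n$ for short leads, and located the crossover. These estimates for the connected ring confine the trajectories to the ring and leave the numerical factors undetermined, and the last one relies on an assumed form of the cooperon. Later work treats other networks and the noise correlator~\cite{TDM,Treiber}, and the $T^{1/2}$ law in the exponent has been observed~\cite{Capron}. To our knowledge the prefactor of the connected ring has not been computed. We compute it here, and the outcome is Eq.~(\ref{main}).

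The model is that of Refs.~\cite{LM,T07}. The ring has two arms of length $L/2$ and two leads of length $l_a$, and $\gamma=(1+8l_a/L)^{-1}$. With the wire weights of Ref.~\cite{TM04},
\begin{equation}\label{WL}
\smean{\Delta g_n}=-\frac{8\gamma^2}{L^2}\Big(\int_{\rm ring}+\,4\int_{\rm leads}\Big)dx\,P_c^{(n)}(x,x).
\end{equation}
The cooperon is a sum over loops of winding $\mathcal N=n$,
\begin{multline}\label{coop}
P_c^{(n)}(x,x)=\int_0^\infty\!dt\int_{x(0)=x}^{x(t)=x}\!\mathcal Dx\;\delta_{n,\mathcal N}\\
\times e^{-\int_0^tdt'\,[\frac14\dot x^2+L_N^{-3}R(x(t'),x(t-t'))]}.
\end{multline}
Here $R$ is the resistance between two points, measured as a length of wire, with both reservoirs grounded~\cite{TDM}. It equals $2W$ in the notation of Ref.~\cite{T07}. The loops explore the whole network, with continuity and current conservation at the vertices and absorption at the reservoirs.

We set $L=1$ and write
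\[
\lambda=(L/L_N)^{3/2},\qquad \ell=L_N/L=\lambda^{-2/3}.
\]
We fix $n\ge1$ and $\gamma_0<1$, and assume $0<\gamma\le\gamma_0$. Positive constants $c,C$ do not depend on $\lambda$ or $\gamma$. The sign $\simeq$ means that the ratio tends to 1 as $\lambda\to\infty$, and $O_P$, $o_P$ denote orders in probability. We first rewrite (\ref{coop}) exactly and describe its typical trajectories. We then treat long and short leads, and join the two.

\head{Two-particle problem}
As in Refs.~\cite{LM,T07}, we follow the two halves of a loop, $x_1(t')=x(t'/2)$ and $x_2(t')=x(t-t'/2)$. We unroll the network into a comb, that is, a line with a lead at each point of $\frac14+\frac12\mathbb Z$. Then
\begin{equation}\label{twop}
P_c^{(n)}(x,x)=\int_{\rm comb}\!dx'\,\langle x,x|\mathcal H^{-1}|x'+n,x'\rangle,
\end{equation}
with $\mathcal H=-\frac12(\Delta_1+\Delta_2)+\lambda^2R(x_1,x_2)$.

Let $\bar x$ be the projection of $x$ on the line, which sends each lead to its vertex. Let $\nu\in\{0,1,2\}$ be the number of particles on the line, and define
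\begin{align*}
r&=\bar x_1-\bar x_2, & \rho&={\rm dist}(r,\mathbb Z),\\
X&=\tfrac12(\bar x_1+\bar x_2), & Y&={\rm dist}(X,\tfrac12\mathbb Z).
\end{align*}
We split the potential as
\[
R=\tfrac\nu2\,U(r)+Q,\qquad U(r)=\rho-(1+\gamma)\rho^2 .
\]
Appendix A shows that $Q$ is never negative:
\begin{equation}\label{Q}
\begin{aligned}
Q&=\gamma\big[\rho^2-(\tfrac12-2Y)^2\big]_+ &&(\nu=2),\\
Q&\ge\tfrac14(1-\gamma)\,U &&(\nu=1),\\
Q&=R &&(\nu=0).
\end{aligned}
\end{equation}
Let $G(r,r')$ be the Green function of $-\partial_r^2+\lambda^2U$ on the line. Appendix B gives
\begin{equation}\label{G}
G(0,n)\simeq\frac{\mathcal A\,\ell}{2}\Big(\frac{\sqrt3}{2}\Big)^ne^{-n\lambda S_\gamma},
\end{equation}
where $\mathcal A={\rm Ai}(0)/|{\rm Ai}'(0)|\approx1.372$ and
\[
S_\gamma=\int_0^1\!\sqrt U\,dr=\frac{\arccos(-\gamma)+\gamma\sqrt{1-\gamma^2}}{4(1+\gamma)^{3/2}}
\]
is the action of LM. For $\gamma=0$, Eq.~(\ref{G}) is the result of Ref.~\cite{TMb}.

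The key observation is that a smooth function of $r$ alone obeys the vertex conditions automatically. Thus $h=G(r,n)$ satisfies, on the whole comb,
\[
\mathcal Hh=\tfrac\nu2\,\delta(r-n)+\lambda^2Q\,h .
\]
We use $h$ to perform a Doob transformation~\cite{RY}. This defines an auxiliary process in which the particles are Brownian motions, with drifts $+h'/h$ and $-h'/h$ on the line and no drift in the leads. It stops at a time $\zeta$, at the rate $\frac\nu2\delta(r-n)/G(n,n)$. We extend the leads to infinity and represent absorption by $Q=\infty$ beyond the reservoirs. In the clock $ds=\frac\nu2dt$, the coordinate $r$ is exactly a one-dimensional diffusion, with Green function $G(r,r')h(r')/h(r)$. Its properties are collected in Appendix B.

Let $\E$ denote the average over this process started at $(x,x)$, and put
\[
\Lambda=\lambda^2\!\int_0^\zeta Q\,dt,\qquad \Pi(x)=\frac{P_c^{(n)}(x,x)}{G(0,n)} .
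\]
By the Feynman-Kac formula, $\mathcal H^{-1}$ applied to the source $\frac\nu2\delta(r-n)$ equals $G(0,n)\,\E e^{-\Lambda}$ at $(x,x)$.

This source coincides with the source of (\ref{twop}) where $\nu=2$. The two differ when $x'$ is in a lead. Consider the square formed by that lead and its translate by $n$, with depths $y_1,y_2$ as coordinates. The source of (\ref{twop}) is $\delta(y_1-y_2)$, whereas $\frac\nu2\delta(r-n)$ has density $\frac12$ on the sides $y_1=0$ and $y_2=0$. Let $m=\min(y_1,y_2)$ on these squares and $m=0$ elsewhere. Then
\[
\mathcal Hm\ge\delta(y_1-y_2)-\tfrac12\delta_{\rm sides}.
\]
By the maximum principle, the first source contributes at most $m$ plus the contribution of the second. Since $m=0$ at $r=0$, we obtain, for every $\lambda$ and every $x$,
\begin{equation}\label{surv}
\E\big[e^{-\Lambda};\,\nu(\zeta)=2\big]\le\Pi(x)\le\E e^{-\Lambda}\le1 .
\end{equation}

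Loops that start in a lead are negligible. Let the particles start at depth $y$. Until one of them reaches the vertex they move freely, with $Q\ge\frac12|y_1-y_2|$. This happens before time $y\ell$ with probability at most $4e^{-y/2\ell}$. By scaling, the free average of $\exp(-\frac{\lambda^2}2\int|y_1-y_2|dt)$ over a time $\ell^2$ is bounded by a constant smaller than 1, whatever the initial positions. The Markov property gives $\Pi\le Ce^{-cy/\ell}$, so that
\begin{equation}\label{red}
\smean{\Delta g_n}=-8\gamma^2G(0,n)\Big[\int_{\rm ring}\!dx\,\Pi(x)+O(\ell)\Big].
\end{equation}

\head{Typical trajectories}
Let $\lambda\to\infty$ along a sequence on which $\gamma$ converges. The particles start in the ring with $Y=Y_0\le\frac14-\eta$, for a fixed $\eta>0$. We write $\Lambda=\Lambda_{\rm ring}+\Lambda_{\rm lead}$ for the contributions of $\nu=2$ and $\nu<2$. Let $t_j$ be the first time at which $r=j-\frac12$, for $j=1,\dots,n$, and let
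\[
\tau=\int_0^1\frac{dr}{2\sqrt U}=\frac{\arccos(-\gamma)}{\sqrt{1+\gamma}} .
\]
We prove three properties.

({\it a}) With probability tending to 1, $\nu(\zeta)=2$. The total time spent with $\nu<2$ is $O_P(\lambda^{-2})$, and $\sup_t|X(t)-X(0)|=O_P(\lambda^{-1/2})$.

({\it b}) In probability, $\lambda t_j\to(j-\frac12)\tau$ and $\lambda\zeta\to n\tau$. The variables $\sqrt\lambda\,[X(t_j)-X(0)]$ converge jointly in law to $B(j-\frac12)$, where $B$ is a Brownian motion of variance $\tau/2$ per unit time.

({\it c}) $\Lambda_{\rm lead}$ is asymptotically independent of these variables, and $\E e^{-\Lambda_{\rm lead}}\to(2/3)^{2n}$.

A particle touches a vertex only when $\rho=\frac12-2Y$. For $Y=Y_0$ this selects the $2n$ values $r=j-\frac12\pm2Y_0$ in $(0,n)$. Choose $\epsilon$ with $\lambda^{-1/2}\ll\epsilon\ll\lambda^{-1/3}$, and such that either $Y_0\ll\epsilon$ or $Y_0\gg\epsilon$. One of $\lambda^{-3/8}$ and $\lambda^{-3/7}$ will do. In the first case we merge each pair into the single value $j-\frac12$. For each selected value $r_c$ we put $p_0=\lambda\sqrt{U(r_c)}$. We call {\it passage} the time interval of length $\epsilon/p_0$ that begins when $r$ first reaches $r_c-\epsilon$, and we argue by induction on the passages.

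Suppose that a passage begins with $\nu=2$ and $X-X(0)=O_P(\lambda^{-1/2})$. The particle about to cross (both, in the merged case) is at a distance $\epsilon/2+o_P(\epsilon)$ from its vertex. Consider first the process with drifts frozen to $\pm p_0$, in which the particles are independent. By scaling, a crossing particle spends a time $\theta=O_P(\lambda^{-2})$ in the lead, at depths $O_P(\lambda^{-1})$. Each particle advances by $\epsilon+O_P(\sqrt{\epsilon/\lambda})$. The passage therefore ends with $\nu=2$ and $r=r_c+\epsilon+o_P(\epsilon)$, and $X$ has varied by $o_P(\lambda^{-1/2})$.

Along such a path Eq.~(\ref{p}) gives $|h'/h-p_0|\le C\lambda\epsilon$, so that
\[
\int(h'/h-p_0)^2dt\le C\lambda\epsilon^3\to0 .
\]
By Girsanov's theorem~\cite{RY}, the total variation distance between the true and frozen laws of the passage tends to zero. The statements above thus hold for the true process.

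When $\nu<2$ during the passage, Appendix A gives $\lambda^2Q=(1-\frac\nu2)p_0^2+O(\lambda^2\epsilon)$. Each crossing particle thus adds $\frac12p_0^2\theta+o_P(1)$ to $\Lambda_{\rm lead}$. Since $p_0\epsilon\to\infty$, we may take for $\theta$ the total time that the frozen motion ever spends in this lead.

As a function of the starting point, $\chi=\E e^{-p_0^2\theta/2}$ solves $\chi''+2p_0\chi'=0$ on the line and $\chi''=p_0^2\chi$ in the lead. It is bounded and tends to 1 far downstream. Hence it equals a constant $\chi_0$ upstream, $\chi_0e^{-p_0y}$ at depth $y$, and $1-(1-\chi_0)e^{-2p_0u}$ at a distance $u$ downstream. Current conservation requires $2(1-\chi_0)=\chi_0$, so $\chi_0=2/3$. The same factor is known for exponential dephasing~\cite{TMa}.

Outside the passages, and until a vertex is touched, $r$ and $X$ are independent and $X$ is a Brownian motion of variance $t/2$. By (\ref{per}) the available time is $O_P(1/\lambda)$, so $X$ moves by $O_P(\lambda^{-1/2})=o_P(\epsilon)$. By (\ref{back}), with probability tending to 1, $r$ does not fall back to the preceding $r_c+\epsilon/2$ and does not leave $(-\eta,n+\eta)$. No vertex is then touched. This closes the induction and proves ({\it a}).

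By ({\it a}) the clocks $t$ and $s$ differ by $O_P(\lambda^{-2})$. The time spent at $\rho<\delta$ has mean $O(\sqrt\delta/\lambda)$ by (\ref{per}), and the remaining time concentrates by (\ref{lln}) and (\ref{back}). Letting $\delta\to0$ gives the limits of $\lambda t_j$ and $\lambda\zeta$. Given the past, each passage contributes asymptotically a weight of mean $2/3$ per crossing and no displacement of $\sqrt\lambda X$. Each interval between passages contributes a Gaussian displacement of deterministic variance. Successive conditioning proves ({\it b}) and ({\it c}).

\head{Long leads: $\gamma\lambda\to z<\infty$}
Here $\gamma\to0$, and $\lambda^2Q=O(\lambda)$ when $\nu=2$. Fix $Y_0=\frac14\sin\phi$ with $0<\phi<\pi/2$. By ({\it a}) we may replace $Y$ by $Y_0$ and $dt$ by $ds$ in $\Lambda_{\rm ring}$, with an error $o_P(1)$. Equation (\ref{lln}) then shows that $\Lambda_{\rm ring}\to nz\,a(\phi)$ in probability, where
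\begin{align*}
a(\phi)&=\int_{\frac12-2Y_0}^{\frac12}\frac{\rho^2-(\frac12-2Y_0)^2}{\sqrt{\rho(1-\rho)}}\,d\rho\\
&=\frac{\phi\sin\phi+\cos\phi-1}{2}+\frac{2\phi\cos2\phi-\sin2\phi}{16}.
\end{align*}
By ({\it a}) and ({\it c}), both averages in (\ref{surv}) tend to $(4/9)^ne^{-nza(\phi)}$. Since $\Pi\le1$, we may integrate over $x$, which produces the function
\begin{equation}\label{F}
\mathcal F(z)=\int_0^{\pi/2}d\phi\,\cos\phi\;e^{-z\,a(\phi)} .
\end{equation}
With (\ref{G}) and (\ref{red}) we obtain
\begin{equation}\label{long}
\smean{\Delta g_n}\simeq-4\mathcal A\,\gamma^2\frac{L_N}{L}\Big(\frac{2}{3\sqrt3}\Big)^n\mathcal F(nz)\,e^{-n\lambda S_\gamma}.
\end{equation}

\head{Short leads: $\gamma\lambda\to\infty$}
Now $\Pi$ concentrates within a distance $w=(\gamma\lambda)^{-1/2}$ of the middle of each arm. We first bound its tails.

Let $D=\sup_t|X(t)-X(0)|$. The martingale part of $X$ has quadratic variation $s/2$, so its supremum has mean square at most $C/\lambda$, by (\ref{per}) and Doob's inequality. The drift of $X$ vanishes unless $\nu=1$. In that case (\ref{Q}) and (\ref{p}) bound it by
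\[
C\big(\lambda^{3/2}Q+\lambda^{1/2}+\ell^{-1}\mathbf 1_{\rho<\ell}\big).
\]
The first term integrates to at most $C\Lambda/\sqrt\lambda$. By (\ref{per}), the integral of the other two has mean square at most $C/\lambda$. Hence $\E[e^{-\Lambda}D^2]\le C/\lambda$, and the event $D>Y_0/2$ contributes at most $C/(\lambda Y_0^2)$ to $\Pi$.

If $D\le Y_0/2$, Eq.~(\ref{Q}) gives $\Lambda\ge c\gamma\lambda^2Y_0I$, where $I$ is the $s$-time spent by $r$ in $[\frac12-\frac{Y_0}2,\frac12]$. By (\ref{lln}) and Chebyshev's inequality, $I\ge cY_0/\lambda$ except with probability $C/(\lambda Y_0)$. Therefore
\begin{equation}\label{dom}
\Pi(x)\le e^{-c\gamma\lambda Y_0^2}+\frac{C}{\lambda Y_0^2}\le C\,\frac{w^2}{Y_0^2}
\end{equation}
everywhere in the ring.

Next let $x=w\xi$ with $\xi$ fixed. By ({\it a}), $Y=O_P(w)$ at all times, and we may again replace $dt$ by $ds$ in $\Lambda_{\rm ring}$. This functional grows only during the $n$ stages in which $r-j+\frac12=O_P(w)$. By (\ref{lln}) and (\ref{back}) each stage lasts $O_P(w/\lambda)$, during which $X$ varies by $o_P(w)$.

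For a constant value $Y=w|\xi'|$, Eq.~(\ref{lln}) shows that one stage contributes a variable of variance $O(\gamma w)\to0$, whose mean tends to
\[
\tfrac12\kappa\,\xi'^2,\qquad\kappa=8/\sqrt{1-\gamma}.
\]
The contribution increases with $|\xi'|$ and its limit is continuous, so the convergence is uniform for bounded $\xi'$. We may therefore substitute the random value $\xi'=X(t_j)/w$. Properties ({\it a})--({\it c}) and (\ref{surv}) give
\[
\Pi(w\xi)\to\Big(\frac49\Big)^n\,\E\exp\Big(-\frac\kappa2\sum_{j=1}^n\xi_j^2\Big),
\]
where $\xi_j=\xi+\sqrt\gamma\,B(j-\frac12)$ and $\gamma$ takes its limiting value.

The bound (\ref{dom}) and $\Pi\le1$ allow us to integrate over $\xi$. The $\xi_j$ form a Gaussian walk with steps of variance $v=\gamma\tau/2$, and $\xi_1$ is now integrated with a flat measure. The integral equals $\sqrt{2\pi v/\det(K+\kappa v)}$, where $K$ is the Laplacian matrix of a chain of $n$ sites with free ends. The usual three-term recursion gives
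\[
\det(K+\kappa v)=\kappa v\,\frac{\sinh n\mu}{\sinh\mu},
\]
with $\cosh\mu=1+\kappa v/2$, that is,
\begin{equation}\label{mu}
\cosh\mu=1+\frac{2\gamma\arccos(-\gamma)}{\sqrt{1-\gamma^2}} .
\end{equation}
The case $v=0$ follows by continuity. The two arms contribute equally, and the remainder in (\ref{red}) is negligible because $\ell\ll w$. We obtain
\begin{multline}\label{short}
\smean{\Delta g_n}\simeq-4\sqrt\pi\,\mathcal A\,\gamma^{3/2}(1-\gamma)^{1/4}\Big(\frac{L_N}{L}\Big)^{7/4}\\
\times\Big(\frac{2}{3\sqrt3}\Big)^n\sqrt{\frac{\sinh\mu}{\sinh n\mu}}\;e^{-n\lambda S_\gamma}.
\end{multline}

Reference~\cite{T07} assumed $P_c^{(n)}(x,x)\sim L_Ne^{-n\lambda\widetilde S(x)}$ at fixed $\gamma$, with an action $\widetilde S$ rising from $S_\gamma$ in the middle of an arm to $\pi/8$ at the vertices. This form fails away from the middle. As a function of the two initial positions, (\ref{twop}) is a positive solution of $\mathcal Hu=0$ near the diagonal, and $\lambda^2R\le C/\ell^2$ within a distance $\ell$ of it. We have just seen that $\Pi(0)\ge c$. Harnack's inequality~\cite{GT}, applied along a chain of $O(1/\ell)$ discs of radius $\ell$, gives
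\[
e^{-CL/L_N}\le\Pi(x)\le1
\]
for large $\lambda$ at any interior point of an arm. Since $L/L_N\ll\lambda$, the action is $nS_\gamma$ at all such points. The two particles can slide together to the middle of the arm before they separate.

\head{Crossover}
The function $a$ is increasing, since $a'=\frac12\phi\cos\phi\,(1-\sin\phi)$, and it behaves as $\phi^2/4$ at small $\phi$. Thus $\mathcal F(0)=1$ and $\mathcal F(z)\sqrt{z/\pi}\to1$ at large $z$. Equations (\ref{long}) and (\ref{short}) are therefore the two limits of
\begin{multline}\label{main}
\smean{\Delta g_n}\simeq-4\mathcal A\,\gamma^2\frac{L_N}{L}\Big(\frac{2}{3\sqrt3}\Big)^n\sqrt{\frac{n\sinh\mu}{\sinh n\mu}}\\
\times\mathcal F\Big(\frac{n\gamma\lambda}{\sqrt{1-\gamma}}\Big)\,e^{-n\lambda S_\gamma}.
\end{multline}
Any sequence with $\lambda\to\infty$ has a subsequence on which $\gamma$ converges and $\gamma\lambda$ tends to a finite or infinite limit. One of the two preceding sections applies to that subsequence. This proves our main result: {\it for each $n\ge1$ and $\gamma_0<1$, the ratio of the two sides of (\ref{main}) tends to 1 as $L/L_N\to\infty$, uniformly in $0<\gamma\le\gamma_0$.}

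For $\gamma\lambda\to z$ we have $\lambda(\frac\pi8-S_\gamma)\to z\,a(\pi/2)$, with $a(\pi/2)=\frac{3\pi}{16}-\frac12\approx1/11$. Apart from the trivial factor $\gamma^2$, the leads then multiply the harmonic at $z=0$ by
\[
e^{nz\,a(\pi/2)}\,\mathcal F(nz)\ \ge\ e^{(\frac19-\frac\pi{48})nz}.
\]
The inequality is Jensen's, with $\int_0^{\pi/2}a\cos\phi\,d\phi=\frac{5\pi}{24}-\frac{11}{18}$. The crossover takes place at $\gamma\sim11/(n\lambda)$, which for $n=1$ is the scale found in Ref.~\cite{T07}. At that point the enhancement already exceeds $1.6$.

\head{Discussion}
Equation (\ref{short}) establishes the power $L_N^{7/4}$ proposed in Ref.~\cite{T07} and excludes the power $L_N^{9/4}$ of LM. However, the factor $1/\sqrt n$ must be replaced by $(2/3\sqrt3)^n\sqrt{\sinh\mu/\sinh n\mu}$. Three effects enter this factor:

({\it i}) Each zero of the potential gives $\sqrt3/2$, as in the isolated ring~\cite{TMb}.

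({\it ii}) Excursions into the leads give $4/9$ per turn, however strong the decoherence.

({\it iii}) The center of mass of the pair diffuses between successive barrier tops, where the potential confines it. This produces the $\mu$ dependent factor, which reduces to $1/\sqrt n$ only for $\gamma\to0$.

The change matters when ratios of harmonics are used. For $\gamma=1/2$ we find $\smean{\Delta g_2}/\smean{\Delta g_1}\approx0.147\,e^{-\lambda S_\gamma}$, whereas $1/\sqrt n$ gives $0.707\,e^{-\lambda S_\gamma}$.

An additional exponential relaxation, due for instance to the magnetic field inside the wires, inserts $e^{-\zeta L^2/L_\varphi^2}\le1$ in the averages (\ref{surv}). By ({\it b}) it multiplies (\ref{main}) by
\[
\exp\Big[-n\,\frac{\arccos(-\gamma)}{\sqrt{1+\gamma}}\,\frac{L^{1/2}L_N^{3/2}}{L_\varphi^2}\Big],
\]
as long as the exponent remains bounded. This extends to the connected ring the corresponding term of Ref.~\cite{TMb}.

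Our result concerns equal arms, fixed $n$, and $l_a/L$ bounded away from zero. We have not estimated the rate of convergence in (\ref{main}), so its accuracy at experimental values such as $L/L_N\approx6$ remains to be assessed. The bound $P_c^{(n)}(x,x)\le G(0,n)$ holds at all values of $L/L_N$.

\head{Appendix A: potential $R$}
With the reservoirs grounded, the two vertices are joined by three wires of lengths $l_1=l_2=\frac12$ and $l_3=2l_a$. Their parallel resistance is $R_0=(1-\gamma)/4=\gamma l_3$. Take two points at fractions $\alpha$ and $\beta$ of their wires, counted from the same vertex. Kirchhoff's laws give
\[
R=l_i\alpha(1-\alpha)+l_j\beta(1-\beta)+R_0(\alpha-\beta)^2
\]
on different wires $i\ne j$. On the same wire they give $R=l_id(1-d)+R_0d^2$, with $d=|\alpha-\beta|$.

\noindent$\bullet$ Both points in the ring. They lie in the same arm if $\rho\le\frac12-2Y$, and then $R=U$. Otherwise $R=\rho(1-\rho)-\gamma(\frac12-2Y)^2$. This agrees with Ref.~\cite{T07} and gives the first line of (\ref{Q}).

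\noindent$\bullet$ One point in a lead, at $0\le\beta\le\frac12$. At $\beta=0$ we have $R=U=\frac12\alpha(1-\alpha)+R_0\alpha^2$. At $\beta=\frac12$ the term $R_0\alpha^2$ is replaced by
\[
R_0\Big[\frac1{4\gamma}+\Big(\alpha-\frac12\Big)^2\Big]\ge R_0\alpha^2\Big(\frac12+\frac{1-\gamma}4\Big).
\]
Since $R$ is concave in $\beta$, we get $R\ge(\frac12+\frac{1-\gamma}4)U$ throughout the lead. This is the second line of (\ref{Q}).

\noindent$\bullet$ Both points in the same lead. Then $d\le\frac12$, so $R\ge\frac12|y_1-y_2|$.

Finally, moving a point by a distance $y$ changes $R$ by at most $y$. Hence $|R-U|\le y_1+y_2$ whenever $\nu<2$, with $y_i=0$ for a particle on the line.

\head{Appendix B: one-dimensional problem}
Let $\psi>0$ solve $\psi''=\lambda^2U\psi$ and decay at $-\infty$. Then $p=\psi'/\psi$ is positive and periodic, and $G(r,r')\propto\psi(r_<)\psi(-r_>)$. In particular
\[
G(r,r)=\frac1{p(r)+p(-r)},\qquad G(0,n)=\frac{\psi(0)^n}{2p(0)\,\psi(1)^n}.
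\]
The drift $h'/h$ equals $p(r)$ for $r<n$ and $-p(-r)$ for $r>n$.

For $\rho\le M\ell$ the equation converges, in the variable $r/\ell$, to Airy's equation. For $\rho\ge M\ell$ the solutions $U^{-1/4}\exp(\pm\lambda\int\sqrt U)$ have relative error $O(M^{-3/2})$~\cite{Olver}, and the kink at $\rho=\frac12$ adds $O(1/\lambda)$. We let $\lambda\to\infty$ and then $M\to\infty$.

To the left of the origin $\psi\simeq{\rm Ai}(-r/\ell)$, so $p(0)\simeq1/(\mathcal A\ell)$. Its continuation to the right contains ${\rm Bi}(r/\ell)$ with the coefficient $-2\pi{\rm Ai}(0){\rm Ai}'(0)=1/\sqrt3$. The asymptotic amplitude of Bi is twice that of Ai, whence $\psi(1)/\psi(0)\simeq(2/\sqrt3)e^{\lambda S_\gamma}$. This gives (\ref{G}). The same matching gives
\begin{equation}\label{p}
\begin{gathered}
c\lambda\sqrt{\rho+\ell}\le p\le C\lambda\sqrt{\rho+\ell},\\
p=\lambda\sqrt U+O(1)\quad\text{for }\rho\ge\eta ,
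\end{gathered}
\end{equation}
where the second line follows from the first and $p'+p^2=\lambda^2U$.

Let $I_q=\int q(r)\,ds$ for the process started at $r=0$, with $q\ge0$. Its first two moments are
\begin{align*}
\E I_q&=\int\! dr\,q(r)\,\frac{G(0,r)G(r,n)}{G(0,n)},\\
\E I_q^2&=2\!\iint\! dr\,dr'\,q(r)q(r')\,\frac{G(0,r)G(r,r')G(r',n)}{G(0,n)}.
\end{align*}
If $q$ is supported in $[0,n]$, the product form of $G$ reduces the mean to $\int q(r)G(r,r)\,dr$ and the variance to $\iint q(r)q(r')G(r,r')^2\,dr\,dr'$. If moreover $\rho\ge\eta$ on the support, then $G(r,r')\le C\lambda^{-1}e^{-c\lambda|r-r'|}$ there, and
\begin{equation}\label{lln}
\E I_q\simeq\int\frac{q\,dr}{2\lambda\sqrt U},\qquad{\rm Var}\,I_q\le\frac{C}{\lambda^3}\int q^2dr,
\end{equation}
with constants depending on $\eta$.

The Green function $G(r,r')h(r')/h(r)$ is at most $G(r',r')$. It decreases by a factor $e^{-c\lambda}$ per period when $r'$ leaves the interval between $r$ and $n$. For periodic $q$ the second moment therefore obeys
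\begin{equation}\label{per}
\big(\E I_q^2\big)^{1/2}\le\frac C\lambda\int_0^1\frac{q\,dr}{\sqrt{\rho+\ell}} .
\end{equation}
Lastly, the probability of ever going back from $r\le n$ to $r'<r$ is
\begin{equation}\label{back}
\frac{G(r,r')h(r')}{G(r',r')h(r)}=e^{-\int_{r'}^r[p(u)+p(-u)]\,du},
\end{equation}
and symmetrically on the other side of $n$.

\begin{thebibliography}{99}
\bibitem{AAS} B.~L. Al'tshuler, A.~G. Aronov and B.~Z. Spivak, JETP Lett. {\bf 33}, 94 (1981).
\bibitem{AAK} B.~L. Altshuler, A.~G. Aronov and D.~E. Khmelnitsky, J. Phys. C {\bf 15}, 7367 (1982).
\bibitem{LM} T. Ludwig and A.~D. Mirlin, Phys. Rev. B {\bf 69}, 193306 (2004).
\bibitem{TMb} C. Texier and G. Montambaux, Phys. Rev. B {\bf 72}, 115327 (2005); arXiv:cond-mat/0505199.
\bibitem{T07} C. Texier, Phys. Rev. B {\bf 76}, 153312 (2007); arXiv:0707.2916.
\bibitem{TDM} C. Texier, P. Delplace and G. Montambaux, Phys. Rev. B {\bf 80}, 205413 (2009); arXiv:0907.3133.
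\bibitem{Treiber} M. Treiber, C. Texier, O.~M. Yevtushenko, J. von Delft and I.~V. Lerner, Phys. Rev. B {\bf 84}, 054204 (2011); arXiv:1105.0554.
\bibitem{Capron} T. Capron {\it et al.}, Phys. Rev. B {\bf 87}, 041307 (2013); arXiv:1206.0757.
\bibitem{TM04} C. Texier and G. Montambaux, Phys. Rev. Lett. {\bf 92}, 186801 (2004).
\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion} (Springer, 1999), Chap.~VIII.
\bibitem{TMa} C. Texier and G. Montambaux, J. Phys. A {\bf 38}, 3455 (2005); arXiv:cond-mat/0411147.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, 1983), Theorem 8.20. We use the following case: a positive solution of $\Delta u=Vu$ in a disc of radius $\ell$, with $|V|\le C/\ell^2$, varies by at most a constant factor in the concentric disc of radius $\ell/4$.
\bibitem{Olver} F.~W.~J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Chap.~6. The relative error is controlled by $\lambda^{-1}\int U^{-1/4}\,|(U^{-1/4})''|\,dr$.
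\end{thebibliography}

\end{document}
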